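\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dHKS}{\delta_{\mathrm{HKS}}}
\newcommand{\dDD}{\delta_{\mathrm{DD}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Dixmier-Douady theorem for Fell algebras]
{A short proof of the Dixmier-Douady theorem for Fell algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


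\begin{abstract}
We give a short proof of the theorem of an Huef, Kumjian and Sims which
classifies Fell algebras up to Morita equivalence by a second
sheaf-cohomology group of the spectrum. We read the invariant off the matrix
coefficients of the algebra, as a \v{C}ech $1$-cocycle with values in the sheaf
of all circle-valued functions modulo the continuous ones, and we write down
the imprimitivity bimodule explicitly. The argument needs neither groupoids nor
separability. We also check that, up to sign, our invariant agrees with that of
an Huef, Kumjian and Sims and extends the classical one.
\end{abstract}

\maketitle

\section{Introduction}

Dixmier and Douady attached to each continuous-trace $C^*$-algebra with
paracompact spectrum $X$ a class in $H^2(X,\Ss)$, where $\Ss$ is the sheaf of
continuous circle-valued functions \cite{DD}. This class is a complete
invariant for spectrum-preserving Morita equivalence
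\cite[Theorem~5.29]{RW}. An Huef, Kumjian and Sims proved that separable Fell
algebras admit the same classification, and that every class occurs
\cite[Theorem~7.13 and Proposition~7.16]{HKS}. Their theorem has since been
applied in \cite{CHR,DGY}. Our aim is to prove it directly.

Recall that $A$ is a Fell algebra if its spectrum is covered by open sets $U$
for each of which some $b\in A^+$ is a rank-one projection in every
representation belonging to $U$. The spectrum need not be Hausdorff, and this
defeats the classical construction. That construction joins the local rank-one
projections by partial isometries over the double overlaps of a fine enough
cover, and for a Fell algebra there may be no such cover
(Example~\ref{ex:hopf}).

The proof in \cite{HKS}, which is also outlined in \cite[\S5.2]{Sims} and is the
only one known to us, therefore takes another route. It characterises
$C^*$-diagonals in Fell algebras by an extension property for pure states, and
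so finds a Morita equivalent algebra with a diagonal. Kumjian's reconstruction
theorem \cite{K86} turns the diagonal into a twist over an \'etale groupoid,
and the equivariant sheaf cohomology of \cite{K88} turns the twist into a class
$\dHKS(A)$. The theory of equivalence of twists then shows that this class is
well defined and complete.

Our approach is to give up continuity of the choices. Over each $U$ as above we
choose unit vectors $e(x)$ in the ranges of the rank-one projections, quite
arbitrarily. For two such fields $e_i$ and $e_j$, the matrix coefficients
$x\mapsto(a(x)e_j(x)\,|\,e_i(x))$ of elements $a\in A$ are usually
discontinuous, but their phases all agree up to continuous factors. So they
determine a section $q_{ij}$ of $\Qq=\Ff/\Ss$, where $\Ff$ is the sheaf of all
circle-valued functions, and the $q_{ij}$ form a $1$-cocycle. Since $\Ff$ is
flabby, $H^1(X,\Qq)\cong H^2(X,\Ss)$; and in degree one, \v{C}ech cohomology
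agrees with sheaf cohomology on every space. This defines our invariant
$\delta(A)$. If two algebras have the same invariant, then we can choose the
vectors so that they have the same cocycle, and the rank-one operators carrying
one family of vectors to the other generate an imprimitivity bimodule.

The classification is Theorem~\ref{thm:main}, and
Proposition~\ref{prop:range} realises every class. Neither requires
separability, and their proofs rest only on the textbook facts listed in
Section~\ref{sec:prelim}. In the appendix we unwind the definition of $\dHKS$
and find that $\dHKS=\pm\delta$, with a universal sign, so that we recover the
theorem of \cite{HKS} exactly as stated there. It also follows that, up to
sign, $\dHKS$ extends the classical invariant (Remark~\ref{rmk:classical}).
This was left open in \cite[Remark~7.10]{HKS}; Clark, an Huef and Raeburn showed
that the two invariants vanish together \cite{CHR}.

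Several of our ingredients are borrowed. Viewing $A$ as an algebra of operator
fields goes back to Fell \cite{Fell}, and shifting degree by means of
discontinuous sections to Godement \cite{God}. The sheaf $\Qq$ is an analogue of
the sheaf of Cartier divisors, and Lemma~\ref{lem:line} imitates the
correspondence between divisors and invertible sheaves \cite[\S II.6]{Har}. Our
cocycles encode line bundles on double overlaps with an associative product, as
do bundle gerbes \cite{Mur} and the twists of \cite{HKS}. The algebra in
Proposition~\ref{prop:range} is a variant of one constructed by Raeburn and
Taylor \cite{RT}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a topological space. We write $U_{ij}=U_i\cap U_j$ and
$U_{ijk}=U_{ij}\cap U_k$. By a \emph{patch} we mean an open subset of $X$ which
is locally compact and Hausdorff; open subsets of patches are patches. We extend
complex-valued and vector-valued functions on a patch by zero to all of $X$,
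although this may destroy continuity. For patches $V\subset U$ we have
\begin{equation}\label{eq:C0}
C_0(V)=\{\varphi\in C_0(U):\varphi=0\text{ off }V\}.
\end{equation}
For vectors $\xi,\eta$ in Hilbert spaces, $\Theta_{\xi,\eta}$ is the operator
$\zeta\mapsto(\zeta\,|\,\eta)\xi$. We use three standard facts.

\begin{itemize}
\item[(F1)] Let $D$ be a hereditary $C^*$-subalgebra of $A$; that is,
$DAD\subset D$. Then $O_D:=\{[\pi]\in\widehat A:\pi(D)\neq0\}$ is open, and
restricting $\pi|_D$ to its essential subspace gives a homeomorphism of $O_D$
onto $\widehat D$ \cite[Proposition~4.1.9]{Ped}.

\item[(F2)] Given an $A$--$B$-imprimitivity bimodule, $A$ and $B$ are full
corners in its linking algebra $L$, and its Rieffel homeomorphism is the
composite $\widehat B\cong\widehat L\cong\widehat A$ of the maps in~(F1) (see
\cite[Theorem~3.19 and \S3.3]{RW}).

\item[(F3)] For any sheaf $\Gg$ of abelian groups on any space $X$, the
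\v{C}ech group $\check H^1(X,\Gg)$ is naturally isomorphic to the
derived-functor group $H^1(X,\Gg)$. If $\Gg$ is flabby, meaning that sections
over open sets extend to $X$, then $H^n(X,\Gg)=0$ for $n\geq1$
\cite[\S\S II.4.4 and II.5.9]{God}.
\end{itemize}

Let $\Ff(U)$ be the group of all functions $U\to\TT$, let $\Ss(U)$ be the
subgroup of continuous ones, and let $\Qq=\Ff/\Ss$ be the quotient sheaf. We
write $\dot g\in\Qq(U)$ for the image of $g\in\Ff(U)$. The sheaf $\Ff$ is
flabby, so by (F3) the connecting map is an isomorphism
\begin{equation}\label{eq:Delta}
\Delta:\check H^1(X,\Qq)\longrightarrow H^2(X,\Ss),
\end{equation}
which is natural with respect to homeomorphisms.

\section{Line modules}\label{sec:line}

In this section we identify the sections of $\Qq$ over a patch $W$ with certain
spaces of functions on $W$.

A \emph{local lift} of $q\in\Qq(W)$ is a function $g\in\Ff(V)$, with
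$V\subset W$ open, such that $\dot g=q|_V$. The domains of the local lifts cover
$W$, and two local lifts differ by a continuous factor where both are defined.
The \emph{phase} of a function $f$ is the function $f/|f|$ on $\{f\neq0\}$. Put
\[
E(q):=\{f:W\to\CC\ :\ |f|\in C_0(W)\text{ and the phase of $f$ is a local lift
of }q\}.
\]
We write $E^*$ for the set of complex conjugates of elements of $E$. It is
immediate that
\begin{equation}\label{eq:rules}
E(1)=C_0(W),\qquad E(q)^*=E(q^{-1}),\qquad gE(q)=E(\dot gq)
\end{equation}
for $g\in\Ff(W)$. By \eqref{eq:C0}, if $V\subset W$ is open then $E(q|_V)$
consists of the elements of $E(q)$ which vanish off $V$.

\begin{defn}
A \emph{line module} on $W$ is a uniformly closed linear space $E$ of bounded
functions $W\to\CC$, with no common zero in $W$, such that $C_0(W)E\subset E$
and $EE^*\subset C_0(W)$.
\end{defn}

\begin{lemma}\label{lem:line}
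The map $q\mapsto E(q)$ is a bijection from $\Qq(W)$ onto the set of line
modules on $W$. If $W$ is second-countable, then each $E(q)$ is separable.
\end{lemma}

\begin{proof}
If $|f|\in C_0(W)$, then $f\in E(q)$ if and only if $f\overline g$ is continuous
on $V$ for each local lift $g\in\Ff(V)$, because continuity at the zeros of $f$
is automatic. It follows that $E(q)$ is a closed linear space and a
$C_0(W)$-module, and that $E(q)E(q)^*\subset C_0(W)$. It has no common zero since
it contains $C_0(V)g$ for each such $g$. So $E(q)$ is a line module, and the
phases of its elements determine $q$.

Now let $E$ be a line module. For $f,f'\in E$, both $|f|$ and $f\overline{f'}$
belong to $C_0(W)$. So the phases of the elements of $E$ have open domains,
which cover $W$, and they differ by continuous factors on overlaps. Their images
therefore glue to a section $q\in\Qq(W)$, and $E\subset E(q)$. For the reverse
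inclusion, fix $f'\in E(q)$ and consider the closed ideal
$\{\varphi\in C_0(W):\varphi f'\in E\}$. It contains $|f|^2$ for every $f\in E$,
because $|f|^2f'=(f'\overline f)f\in C_0(W)E$. So it has no common zero, and is
all of $C_0(W)$. Since $f'$ vanishes at infinity, it lies in the closure of
$C_0(W)f'$, and hence in $E$.

If $W$ is second-countable, then some sequence $(f_n)$ in $E(q)$ has no common
zero. The closed span of the spaces $C_0(W)f_n$ is a separable line module
contained in $E(q)$, and equals $E(q)$ by the argument just given.
\end{proof}

\begin{lemma}\label{lem:product}
Let $U_1,U_2,U_3$ be patches, and let $q_{ij}\in\Qq(U_{ij})$ for $i<j$. Then
$E(q_{12})E(q_{23})\subset E(q_{13})$ if and only if $q_{12}q_{23}=q_{13}$ on
$U_{123}$.
\end{lemma}

\begin{proof}
Let $f\in E(q_{12})$ and $f'\in E(q_{23})$. By \eqref{eq:C0}, both $|f|$ and
$|f'|$ belong to $C_0(U_2)$. Their product vanishes off $U_{123}$, so
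$|ff'|\in C_0(U_{123})\subset C_0(U_{13})$. The phase of $ff'$ is a local lift
of $q_{12}q_{23}$. Thus $ff'\in E(q_{13})$ if and only if
$q_{12}q_{23}=q_{13}$ on the open set $\{ff'\neq0\}$. These sets cover
$U_{123}$.
\end{proof}

\section{Fell algebras and atlases}\label{sec:atlas}

In this section we construct the invariant. Let $A$ be a $C^*$-algebra with
spectrum $X$. For each $x\in X$ fix a representation $\pi_x$ in the class $x$,
on a Hilbert space $H_x$, and write $a(x)=\pi_x(a)$. This identifies $A$ with a
$C^*$-subalgebra of the algebra $\prod_x\Bb(H_x)$ of bounded operator fields.
All operations on fields are pointwise.

\begin{defn}
A \emph{chart} for $A$ is a pair $(U,e)$ consisting of a patch $U$ and unit
vectors $e(x)\in H_x$, for $x\in U$, such that
\[
\{\varphi:U\to\CC\ :\ \varphi\,\Theta_{e,e}\in A\}=C_0(U).
\]
An \emph{atlas} is a family of charts whose domains cover $X$.
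\end{defn}

\begin{lemma}\label{lem:chart}
Let $U\subset X$ be open and let $b\in A$. Suppose that for each $x\in U$ we have
$b(x)=\Theta_{e(x),e(x)}$ with $e(x)$ a unit vector. Then $(U,e)$ is a chart.
Moreover, $A$ is a Fell algebra if and only if it has an atlas.
\end{lemma}

\begin{proof}
The elements of $A$ of the form $\varphi\,\Theta_{e,e}$, with
$\varphi:U\to\CC$, form a commutative hereditary $C^*$-subalgebra $D$, and
$O_D\subset U$. Let $J$ be the ideal of elements of $A$ which vanish off $U$, and
fix $x\in U$. Since $U$ is open, $\pi_x|_J$ is nonzero, and hence irreducible. So
$a(x)e(x)\neq0$ for some $a\in J$. Then $ba^*ab=\|ae\|^2\,\Theta_{e,e}$ is an
element of $D$ which is nonzero at $x$. Thus $O_D=U$. By (F1), sending $x$ to the
character $\varphi\,\Theta_{e,e}\mapsto\varphi(x)$ is a homeomorphism of $U$ onto
$\widehat D$. The Gelfand-Naimark theorem now says that $U$ is a patch and that
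$(U,e)$ is a chart.

So every Fell algebra has an atlas. Conversely, if $(U,e)$ is a chart and
$\varphi\in C_0(U)^+$ equals $1$ near $x\in U$, then
$\varphi\,\Theta_{e,e}\in A^+$ is a rank-one projection near $x$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $\{(U_i,e_i)\}$ be an atlas for $A$, and put
\[
E_{ij}:=\{f:U_{ij}\to\CC\ :\ f\,\Theta_{e_i,e_j}\in A\}.
\]
There is a unique \v{C}ech $1$-cocycle $q=(q_{ij})$ with values in $\Qq$ such
that $E_{ij}=E(q_{ij})$ for all $i,j$. Moreover,
\begin{equation}\label{eq:coeff}
\varphi\chi\,(ae_j\,|\,e_i)\in E_{ij}\qquad
\text{for $a\in A$, $\varphi\in C_0(U_i)$ and $\chi\in C_0(U_j)$.}
\end{equation}
\end{lemma}

\begin{proof}
The identity
\[
(\varphi\,\Theta_{e_i,e_i})\,a\,(\chi\,\Theta_{e_j,e_j})
=\varphi\chi\,(ae_j\,|\,e_i)\,\Theta_{e_i,e_j}
\]
proves \eqref{eq:coeff}. Since each $\pi_x$ is irreducible, it follows that
$E_{ij}$ has no common zero in $U_{ij}$. Since $A$ is a $C^*$-algebra, the
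$E_{ij}$ are uniformly closed linear spaces of bounded functions with
$E_{ij}^*=E_{ji}$ and $E_{ij}E_{jk}\subset E_{ik}$. As $E_{ii}=C_0(U_i)$, these
relations and \eqref{eq:C0} show that $E_{ij}$ is a line module on $U_{ij}$. Now
Lemma~\ref{lem:line} gives the $q_{ij}$, and Lemma~\ref{lem:product} gives the
cocycle identity.
\end{proof}

The disjoint union of two atlases is an atlas, whose cocycle restricts to the
cocycle of each. So the class $[q]\in\check H^1(X,\Qq)$ does not depend on the
atlas. It does not depend on the $\pi_x$ either, because intertwining unitaries
carry an atlas to an atlas with the same $E_{ij}$.

\begin{defn}\label{dfn:delta}
For a Fell algebra $A$ we put $\delta(A):=\Delta[q]\in H^2(\widehat A,\Ss)$,
where $q$ is the cocycle of any atlas for $A$.
\end{defn}

There are two ways to modify an atlas. We may \emph{shrink} it, by restricting
the $e_i$ to the members of a refinement of $\{U_i\}$. By \eqref{eq:C0} the
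result is an atlas, and its cocycle is the restriction of $q$. We may also
\emph{rephase} it, by replacing each $e_i$ with $g_ie_i$ for some
$g_i\in\Ff(U_i)$. This does not change $\Theta_{e_i,e_i}$, and it replaces
$E_{ij}$ with $\overline{g_i}g_jE_{ij}$. So by \eqref{eq:rules} the new cocycle is
$(\dot g_i^{-1}q_{ij}\dot g_j)$.

\begin{lemma}\label{lem:match}
Let $A$ and $B$ be Fell algebras with spectrum $X$ such that
$\delta(A)=\delta(B)$. Then any atlases for $A$ and $B$ can be shrunk and
rephased so that they have the same domains and the same cocycle.
\end{lemma}

\begin{proof}
Since $\Delta$ is injective, the two cocycles $q$ and $q'$ have the same \v{C}ech
class. So after shrinking we may assume that both are defined on one cover
$\{U_i\}$, and that $q'_{ij}=r_i^{-1}q_{ij}r_j$ with $r_i\in\Qq(U_i)$. Sections of
$\Qq$ lift locally, so after shrinking again we may assume that $r_i=\dot g_i$
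with $g_i\in\Ff(U_i)$. Now rephase the first atlas by the $g_i$.
\end{proof}

\section{The classification of Fell algebras}\label{sec:main}

\begin{thm}\label{thm:main}
Let $A$ and $B$ be Fell algebras, and let $h:\widehat B\to\widehat A$ be a
homeomorphism. There is an $A$--$B$-imprimitivity bimodule with Rieffel
homeomorphism $h$ if and only if $h^*\delta(A)=\delta(B)$. In particular, $A$ and
$B$ are Morita equivalent if and only if $h^*\delta(A)=\delta(B)$ for some
homeomorphism $h$.
\end{thm}

\begin{proof}
Use $h$ to identify both spectra with one space $X$.

Suppose that there is such a bimodule, and let $L$ be its linking algebra. By
(F2) we may identify $\widehat L$ with $X$ compatibly with both corners. Choose
representations $\pi_x$ of $L$ on spaces $H_x$. Write $A=pLp$ for a projection
$p\in M(L)$, and represent $A$ on the subspaces $\pi_x(p)H_x$. If $e_i$ and $e_j$
take values in these subspaces, then a field $c=f\,\Theta_{e_i,e_j}$ satisfies
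$c=pcp$, so it belongs to $L$ if and only if it belongs to $A$. Hence an atlas
for $A$ is an atlas for $L$ with the same cocycle. So $L$ is a Fell algebra and
$\delta(A)=\delta(L)$. Likewise $\delta(B)=\delta(L)$.

Conversely, suppose that $\delta(A)=\delta(B)$. Regard $A$ as a subalgebra of
$\prod_x\Bb(H_x)$ and $B$ as a subalgebra of $\prod_x\Bb(H'_x)$. By
Lemma~\ref{lem:match} there are atlases $\{(U_i,e_i)\}$ for $A$ and
$\{(U_i,e'_i)\}$ for $B$ with the same modules $E_{ij}$. Let
$N\subset\prod_x\Bb(H'_x,H_x)$ be the closed linear span of the fields
\[
a\,(\varphi\,\Theta_{e_i,e'_i})\,b,\qquad
\text{where $a\in A$, $b\in B$, $\varphi\in C_0(U_i)$ and $i$ is arbitrary.}
\]
Then $AN\subset N$ and $NB\subset N$. Let $v=\varphi\,\Theta_{e_i,e'_i}$ and
$w=\chi\,\Theta_{e_j,e'_j}$, with $\varphi\in C_0(U_i)$ and $\chi\in C_0(U_j)$.
For $a\in A$ and $b\in B$ we have
\[
vbw^*=\varphi\overline\chi\,(be'_j\,|\,e'_i)\,\Theta_{e_i,e_j}
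\quad\text{and}\quad
v^*aw=\overline\varphi\chi\,(ae_j\,|\,e_i)\,\Theta_{e'_i,e'_j}.
\]
Both coefficients lie in $E_{ij}$, by \eqref{eq:coeff} applied to $B$ and to $A$.
Since the two atlases share $E_{ij}$, we get $vbw^*\in A$ and $v^*aw\in B$. Hence
$NN^*\subset A$ and $N^*N\subset B$.

For each $x$, some generator of $N$ is nonzero at $x$, because $A$ and $B$ act
nondegenerately on $H_x$ and $H'_x$. So no irreducible representation annihilates
the closed ideals spanned by $NN^*$ and $N^*N$, and these ideals are $A$ and $B$.
Thus $N$ is an $A$--$B$-imprimitivity bimodule with inner products
${}_A\langle m,n\rangle=mn^*$ and $\langle m,n\rangle_B=m^*n$. Finally,
$n\otimes\eta\mapsto n(x)\eta$ is a nonzero isometry $N\otimes_BH'_x\to H_x$ which
intertwines the actions of $A$. It is onto by irreducibility, so the Rieffel
homeomorphism fixes $x$.
\end{proof}

The spectrum of a Fell algebra is covered by patches, by Lemma~\ref{lem:chart}.
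So is any locally Hausdorff space whose open subsets are locally compact, which
is the hypothesis used in \cite[Proposition~7.16]{HKS}.

\begin{prop}\label{prop:range}
Let $X$ be a space which is covered by patches. Every element of $H^2(X,\Ss)$
has the form $\delta(A)$ for a Fell algebra $A$ with spectrum $X$. If $X$ is
second-countable, then $A$ can be taken to be separable.
\end{prop}

\begin{proof}
By \eqref{eq:Delta}, the given class is $\Delta[q]$ for a cocycle $q$ on an open
cover $\{U_i\}$. By refining, we may assume that the $U_i$ are patches, and that
the cover is countable if $X$ is second-countable. The cocycle identity gives
$q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Let $H_x$ be a Hilbert space with an
orthonormal basis of vectors $e_i(x)$, one for each $i$ with $x\in U_i$. Let
$A\subset\prod_x\Bb(H_x)$ be the closed linear span of the fields
$f\,\Theta_{e_i,e_j}$ with $f\in E(q_{ij})$. By \eqref{eq:rules} and
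Lemma~\ref{lem:product}, $A$ is a $C^*$-algebra. By Lemma~\ref{lem:line} it is
separable if $X$ is second-countable. Since $E(q_{ij})$ is closed, it contains
$(ae_j\,|\,e_i)$ for every $a\in A$. So for $f:U_{ij}\to\CC$,
\begin{equation}\label{eq:model}
f\,\Theta_{e_i,e_j}\in A\quad\text{if and only if}\quad f\in E(q_{ij}).
\end{equation}

Evaluation at $x$ is an irreducible representation $\pi_x$ of $A$, because its
range contains all the matrix units. Define $\kappa:X\to\widehat A$ by
$\kappa(x)=[\pi_x]$. Each $D_i:=C_0(U_i)\Theta_{e_i,e_i}$ is a hereditary
subalgebra by \eqref{eq:model}. The open sets $O_{D_i}$ cover $\widehat A$, since
an irreducible representation is nonzero on some generator
$c=f\,\Theta_{e_i,e_j}$, and hence on $cc^*\in D_i$. We have
$\kappa^{-1}(O_{D_i})=U_i$, and $\kappa|_{U_i}$ followed by the homeomorphism
$O_{D_i}\to\widehat D_i$ of (F1) is the canonical homeomorphism
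$U_i\to\widehat D_i$. So $\kappa$ is a homeomorphism over each member of an open
cover of $\widehat A$, and is therefore a homeomorphism. Now \eqref{eq:model} says
that $\{(U_i,e_i)\}$ is an atlas with cocycle $q$. Thus $A$ is a Fell algebra and
$\delta(A)=\Delta[q]$.
\end{proof}

\begin{cor}[{\cite[Theorem~7.13 and Proposition~7.16]{HKS}}]
For separable algebras and second-countable spaces, Theorem~\ref{thm:main} and
Proposition~\ref{prop:range} hold with $\dHKS$ in place of $\delta$.
\end{cor}

\begin{proof}
Neither statement is affected if $\delta$ is replaced by $-\delta$, so this
follows from Proposition~\ref{prop:compare}.
\end{proof}

\begin{remark}\label{rmk:classical}
Let $A$ have continuous trace and paracompact spectrum. Then there are an open
cover $\{U_i\}$ and elements $p_i,v_{ij}\in A$ such that $p_i$ is a rank-one
projection on $U_i$, and $v_{ij}v_{ij}^*=p_i$ and $v_{ij}^*v_{ij}=p_j$ on
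$U_{ij}$. Up to a sign convention, the classical invariant $\dDD(A)$ is the class
of the cocycle $\nu$ defined by $v_{ij}v_{jk}=\nu_{ijk}v_{ik}$ on $U_{ijk}$
\cite[\S5.3]{RW}. By Lemma~\ref{lem:chart}, unit vectors $e_i(x)\in p_i(x)H_x$ form
an atlas. On $U_{ij}$ we have $v_{ij}=g_{ij}\Theta_{e_i,e_j}$, where
$g_{ij}=(v_{ij}e_j\,|\,e_i)\in\Ff(U_{ij})$, and \eqref{eq:coeff} gives
$\dot g_{ij}=q_{ij}$. Hence $\nu_{ijk}=g_{ij}g_{jk}g_{ik}^{-1}$, which is the
\v{C}ech formula for $\Delta[q]$. So $\dDD(A)$ agrees up to a universal sign with
$\delta(A)$, and hence with $\dHKS(A)$ when $A$ is separable.
\end{remark}

We finish by showing that the $v_{ij}$ of the remark need not exist in a Fell
algebra. This is the reason for working with $\Qq$.

\begin{example}\label{ex:hopf}
Let $X$ consist of two copies $U_1,U_2$ of $\RR^3$ glued along
$U_{12}=\RR^3\setminus\{0\}$. Pull the Hopf line bundle back from $S^2$ to
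$U_{12}$, and choose a unit vector $u(x)$ in each fibre. The functions $g$ for
which $gu$ is a continuous local unit section are the local lifts of a section
$q_{12}\in\Qq(U_{12})$, and this determines a cocycle $q$ on $\{U_1,U_2\}$. Let $A$
be the algebra built from $q$ in Proposition~\ref{prop:range}. Elements
$p_i,v_{ij}\in A$ as above would give an atlas whose cocycle lifts to $\Ff$ on
every overlap. Shrinking and rephasing preserve this property, so by
Lemma~\ref{lem:match} some refinement of $q$ would have it too. But
neighbourhoods of the two origins always share a punctured ball, over which the
bundle is nontrivial.
\end{example}

\appendix
\section{The invariant of a twist}

Here we check that $\delta$ is the invariant of \cite{HKS}. We take from
\cite{HKS} and \cite{K88} only the definition of $\dHKS$, which we now recall.
We do not assume that it is independent of the choices involved.

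Let $A$ be a separable Fell algebra with spectrum $X$. The data in
\cite[Definition~7.9]{HKS} are a locally compact Hausdorff space $Y$, a
surjective local homeomorphism $\psi:Y\to X$, a twist $\Gamma$ over
\[
R=\{(y,z)\in Y\times Y:\psi(y)=\psi(z)\},
\]
and a Morita equivalence between $A$ and $C=C^*_{\mathrm r}(\Gamma;R)$. Thus
$\Gamma\to R$ is a central groupoid extension by $\TT$ and a principal circle
bundle. The algebra $C$ contains $C_0(Y)$, and is a completion of the convolution
algebra $C_c(\Gamma;R)$ of functions $f\in C_c(\Gamma)$ with
$f(t\cdot\gamma)=tf(\gamma)$ for $t\in\TT$. When $\widehat C$ is identified with
$X$ by the Rieffel homeomorphism, $\psi(y)$ is the class of the GNS
representation of the pure state $f\mapsto f(y)$. Pullback along $\psi$
identifies sheaves on $X$ with $R$-sheaves \cite[Theorem~0.9]{K88}. The germs of
continuous local sections of $\Gamma\to R$ form an extension $\underline\Gamma$
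of $R$ by $\Ss$, and
\[
\dHKS(A):=\partial^1[\underline\Gamma]\in H^2(X,\Ss).
\]

The map $\partial^1$ is that of \cite[Corollary~3.4 and Theorem~3.7]{K88}; see
also \cite[\S\S2--3]{DKM}. For a sheaf $\Gg$ on $X$, written additively and
viewed as an \'etale space, let $\Gg(Y)$ be the group of continuous maps
$Y\to\Gg$ over $X$. Let $Z_R(\Gg)$ be the group of continuous maps $c:R\to\Gg$
over $X$ with $c(y,z)+c(z,z')=c(y,z')$, and put
$(d\beta)(y,z)=\beta(y)-\beta(z)$. An injective resolution $\Ii^\bullet$ of $\Ss$
gives an exact sequence of complexes
\[
0\longrightarrow\Ii^\bullet(X)\longrightarrow\Ii^\bullet(Y)
\stackrel{d}{\longrightarrow}Z_R(\Ii^\bullet)\longrightarrow0,
\]
and $\partial^1$ is its connecting map $H^1(Z_R(\Ii^\bullet))\to H^2(X,\Ss)$.
Elements of $H^1(Z_R(\Ii^\bullet))$ are represented by maps
$c\in Z_R(\Ii^0/\Ss)\subset Z_R(\Ii^1)$, and the class of $c$ is identified with
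the extension obtained by pulling $\Ii^0\to\Ii^0/\Ss$ back along $c$. Other
conventions for these maps, or for $\Delta$, change them by signs which are
independent of the data.

\begin{prop}\label{prop:compare}
There is a sign $\epsilon=\pm1$ such that $\dHKS(A)=\epsilon\,\delta(A)$ for every
separable Fell algebra $A$ and every choice of the data above.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $A=C$. We first find an atlas. In
each fibre of $\psi$ fix a point $y_0$, and for each $y$ in that fibre choose
$\gamma_y\in\Gamma$ over $(y,y_0)$. Then $\tau(y,z):=\gamma_y\gamma_z^{-1}$ is a
multiplicative, usually discontinuous, section of $\Gamma\to R$. So
\[
\pi_x(f):=\big(f(\tau(y,z))\big)_{y,z\in\psi^{-1}(x)}
\]
carries the operations of $C_c(\Gamma;R)$ to those of matrices acting on
$\ell^2(\psi^{-1}(x))$. The basis vector $\xi_y$ is cyclic and gives the state
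$f\mapsto f(y)$, so $\pi_x$ extends to a representation of $C$ in the class $x$.
Cover $X$ by open sets $U_i$ carrying continuous sections $s_i$ of $\psi$. Take
them so small that some $b_i\in C_c(Y)$, on whose support $\psi$ is injective,
equals $1$ on $s_i(U_i)$. By Lemma~\ref{lem:chart} applied to the $b_i$, the fields
$e_i(x):=\xi_{s_i(x)}$ form an atlas. Let $q$ be its cocycle, and put
$s_{ij}=(s_i,s_j):U_{ij}\to R$.

Next we relate $\underline\Gamma$ to $q$. Each continuous local section $\sigma$
of $\Gamma\to R$ equals $g\cdot\tau$ for a $\TT$-valued function $g$. Since
$R\to X$ is a local homeomorphism, we may regard germs of $g$ as elements of
$\Ff$. Two sections differ by a continuous factor, so the images of these germs
in $\Qq$ define a continuous map $c:R\to\Qq$. Since $\tau$ is multiplicative,
$c\in Z_R(\Qq)$, and $\sigma\mapsto g$ identifies $\underline\Gamma$ with the
pullback of $\Ff\to\Qq$ along $c$. For $f\in C_c(\Gamma;R)$, the function
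$g\cdot(f\circ\tau)=f\circ\sigma$ is continuous. So the phase of
$(fe_j\,|\,e_i)=f\circ\tau\circ s_{ij}$ is a local lift of $(c\circ s_{ij})^{-1}$.
By \eqref{eq:coeff} it is also a local lift of $q_{ij}$. The domains of these
phases cover $U_{ij}$, so $q_{ij}=(c\circ s_{ij})^{-1}$.

Finally, use injectivity to extend $\Ss\to\Ii^0$ to $\Ff$, and let
$\iota:\Qq\to\Ii^0/\Ss\subset\Ii^1$ be the induced map. Then $\underline\Gamma$ is
also the pullback of $\Ii^0\to\Ii^0/\Ss$ along $\iota c$. Write $\iota c=d\beta$
with $\beta\in\Ii^1(Y)$. The image of $\beta$ under the differential
$\alpha:\Ii^1\to\Ii^2$ descends to a section $\omega\in\Ii^2(X)$, which represents
$\partial^1[\underline\Gamma]$ by definition. The sections
$\beta_i:=\beta\circ s_i\in\Ii^1(U_i)$ satisfy
\[
\iota q_{ij}=\beta_j-\beta_i\quad\text{and}\quad\alpha\beta_i=\omega|_{U_i}.
\]
These equations say that $\omega$ represents, up to a conventional sign, the image
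of $[\iota q]$ under the connecting map $\check H^1(X,\Ii^0/\Ss)\to H^2(X,\Ss)$.
By naturality of connecting maps, that image is $\Delta[q]=\delta(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHR} L.~O. Clark, A. an Huef and I. Raeburn, \emph{The equivalence
relations of local homeomorphisms and Fell algebras}, New York J. Math.
\textbf{19} (2013), 367--394; arXiv:1207.2540.

\bibitem{DKM} V. Deaconu, A. Kumjian and P. Muhly, \emph{Cohomology of
topological graphs and Cuntz-Pimsner algebras}, J. Operator Theory \textbf{46}
(2001), 251--264.

\bibitem{DGY} R.~J. Deeley, M. Goffeng and A. Yashinski, \emph{Fell algebras,
groupoids, and projections}, arXiv:2109.10820.

\bibitem{DD} J. Dixmier and A. Douady, \emph{Champs continus d'espaces
hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963),
227--284.

\bibitem{Fell} J.~M.~G. Fell, \emph{The structure of algebras of operator
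fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{God} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, Paris, 1958.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, New York, 1977.

\bibitem{HKS} A. an Huef, A. Kumjian and A. Sims, \emph{A Dixmier-Douady theorem
for Fell algebras}, J. Funct. Anal. \textbf{260} (2011), 1543--1581;
arXiv:1004.1787.

\bibitem{K86} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math.
\textbf{38} (1986), 969--1008.

\bibitem{K88} A. Kumjian, \emph{On equivariant sheaf cohomology and elementary
$C^*$-bundles}, J. Operator Theory \textbf{20} (1988), 207--240.

\bibitem{Mur} M.~K. Murray, \emph{Bundle gerbes}, J. London Math. Soc. (2)
\textbf{54} (1996), 403--416.

\bibitem{Ped} G.~K. Pedersen, \emph{$C^*$-Algebras and their Automorphism
Groups}, Academic Press, London, 1979.

\bibitem{RT} I. Raeburn and J.~L. Taylor, \emph{Continuous trace $C^*$-algebras
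with given Dixmier-Douady class}, J. Austral. Math. Soc. Ser. A \textbf{38}
(1985), 394--407.

\bibitem{RW} I. Raeburn and D.~P. Williams, \emph{Morita Equivalence and
Continuous-Trace $C^*$-Algebras}, Math. Surveys Monogr., vol.~60, Amer. Math.
Soc., Providence, 1998.

\bibitem{Sims} A. Sims, \emph{\'Etale groupoids and their $C^*$-algebras},
arXiv:1710.10897.

\end{thebibliography}

\end{document}
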